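\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cD}{\overline{\Delta}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\diag}{diag}

\title[Sharp sign conditions for a positive solution]{Sharp sign conditions for the
existence of a positive solution of a sparse polynomial system}
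\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bihan, Dickenstein and Giaroli obtained a positive root of a sparse square system from
sign conditions along the boundary of its Gale dual polytope. We find the necessary and
sufficient condition for these boundary data to force a root, and the exact number of
roots they force in nondegenerate systems. Our setting contains theirs, as well as all
supports with a uniform coefficient matrix. We also prove that, for uniform matrices,
having nonzero Brouwer degree is the weakest possible sign condition in one and two
variables, but not in three or more.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

One of the first things to ask about a real polynomial system is whether it has a
solution with positive coordinates. When the coefficients involve unknown parameters,
such as the rate constants of a reaction network, one wants an answer that can be read
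from signs alone. In this paper we look for the weakest conditions of this kind.

Given a set $\A=\{a_1,\dots,a_n\}\subset\R^d$ of $n$ exponents and a matrix
$C\in\R^{d\times n}$ with columns $C_1,\dots,C_n$, consider the system
\begin{equation}\label{eq:system}
f(x)=\sum_{i=1}^n C_i\,x^{a_i}=0,\qquad x\in\R^d_{>0}.
\end{equation}
We write $n_\A(C)$ for its number of solutions and $A$ for the matrix with columns
$(1,a_i)$. A matrix is \emph{uniform} if none of its maximal minors vanishes.

Sign conditions for exactly one solution are given in \cite{DM,MFRCSD,MHR}, and
existence for some special systems is studied in \cite{Wang}. Our starting point is the
main theorem of Bihan, Dickenstein and Giaroli \cite[Theorem~3.8]{BDG}. They pass to the
Gale dual system, which lives on a polytope $\Delta$, and impose two sign conditions on
the data attached to the boundary of $\Delta$. The first excludes zeros on the boundary.
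The second makes a vector field point inwards, so that its degree is $\pm1$.

The strongest later result that we know is due to Bihan \cite{B1}, see also \cite{B2}.
He assumes the following half-space condition, which holds when $A$ and $C$ are uniform:
\begin{itemize}
\item[(H)] for each proper face $G$ of $\conv(\A)$, the columns $C_i$ with $a_i\in G$
lie in an open half-space.
\end{itemize}
Under (H) he expresses the Brouwer degree $\deg f$ through the signs of the maximal
minors of $A$ and $C$, and concludes that $n_\A(C)>0$ whenever $\deg f\ne0$.

The conditions of \cite{B1,BDG} are sufficient ones. For $d=1$, a nonzero degree means
that the two extreme coefficients have opposite signs, and nothing weaker will do: if
the signs agree, shrinking the other coefficients removes every positive root. This
suggests two questions in general. What is the weakest condition on the boundary of
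$\Delta$ that forces a solution? And if we may use the signs of all maximal minors, is a
nonzero degree necessary to force one?

In Section~\ref{sec:back} we set up Gale duality and the degree, and we define the
boundary data of a system.

In Section~\ref{sec:main} we prove our main result, Theorem~\ref{thm:main}. Solutions
can escape from $\Delta$ only through certain faces, which we call \emph{balanced}. The
hypotheses of \cite{BDG} and of \cite{B1} both rule out such faces. We only ask that
they be simple, which is automatic when $C$ is uniform, whatever the support. We show
that the boundary data force a positive solution if and only if
\[
\text{every balanced face is a vertex}\qquad\text{and}\qquad|\sigma|>\nu,
\]
where $\nu$ is the number of balanced vertices and $\sigma$ is an explicit sum of signs
of determinants. The least number of positive solutions of a nondegenerate system with
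these data is then exactly $(|\sigma|-\nu)/2$. Corollary~\ref{cor:old} recovers both
earlier criteria, and Example~\ref{ex:pentagon} lies outside the reach of either.

In Section~\ref{sec:beyond} we answer the second question for uniform matrices. The
answer is yes if $d\le2$ (Theorem~\ref{thm:plane}) and no for every $d\ge3$
(Theorem~\ref{thm:beyond}). In fact, sign conditions with degree zero can force
arbitrarily many positive solutions.

Two problems remain open. We do not treat balanced faces that are not simple, and for
$d\ge3$ we do not classify the sign conditions of degree zero that force a solution.

\section{Gale duality and the Brouwer degree}\label{sec:back}

We assume throughout that $A$ has rank $d+1$, that $C$ has rank $d$, and that
$k=n-d-1\ge1$. If $\ker(C)$ contains no positive vector then $n_\A(C)=0$, so in this
section and the next we suppose that it contains one.

\subsection{The logarithmic Gale map}
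Let $B\in\R^{n\times k}$ and $D=(d_{ij})\in\R^{n\times(k+1)}$ be \emph{Gale dual} to $A$
and $C$: their columns are bases of $\ker(A)$ and $\ker(C)$. The rows $b_1,\dots,b_n$ of
$B$ add up to zero. Put $p_i(y)=d_{i0}+\sum_{j=1}^kd_{ij}y_j$ and $p=(p_1,\dots,p_n)$.
As in \cite[\S2.3]{BDG}, we choose $D$ so that
\[
\Delta=\{y\in\R^k:\ p_i(y)>0,\ i=1,\dots,n\}
\]
is nonempty and bounded. The \emph{logarithmic Gale map} is
\[
\Phi\colon\Delta\to\R^k,\qquad\Phi=-\sum_{i=1}^nb_i\log p_i .
\]
Match $x$ with $y$ when $(x^{a_i})_i$ is a positive multiple of $p(y)$. This is a
bijection between the solutions of \eqref{eq:system} and the zeros of $\Phi$, and it
preserves nondegeneracy (\cite[Theorem~2.2]{BS}, \cite[Theorem~2.5]{BDG}). We call a
system \emph{nondegenerate} if all its positive solutions are.

\subsection{The degree on both sides}
Let $h$ be a continuous map from an open subset of $\R^m$ to $\R^m$. A \emph{block} is a
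compact set of zeros of $h$ that is open in $h^{-1}(0)$. Each block has a Brouwer degree.
If $h^{-1}(0)$ is compact, its degree is denoted by $\deg h$. We use the following
standard properties (see \cite{Hirsch,Lloyd} for background).
\begin{itemize}
\item[(D1)] The degree is additive. A block of degree $j\neq0$ is nonempty, and it has
at least $|j|$ points if they are all nondegenerate.
\item[(D2)] If $X$ is a compact, relatively open set of zeros of a homotopy
$(h_\tau)_{\tau\in[0,1]}$, then its slices at $\tau=0$ and $\tau=1$ have equal degrees.
\item[(D3)] Let $h=(h_1,h_2)$, where $h_2$ is a smooth submersion with connected zero
set $Z$. Then a block has the same degree for $h$ and for $h_1|_Z$, up to a sign that
depends only on $h_2$ and on the orientation of $Z$.
\end{itemize}

\begin{lemma}\label{lem:gale}
Corresponding blocks of $f$ and $\Phi$ have the same degree, up to a sign that does not
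depend on the block.
\end{lemma}

\begin{proof}
Consider the map $z\mapsto(Cz,\,-B^T\log z,\,\sum_iz_i-1)$ on $\R^n_{>0}$. Its last two
entries form a submersion whose zero set consists of the normalized vectors
$(x^{a_i})_i$. On this set the first entry is a positive multiple of $f$. The first and
last entries form a submersion whose zero set consists of the normalized vectors $p(y)$,
$y\in\Delta$. On this set the middle entry is $\Phi$. Now apply (D3) twice.
\end{proof}

\subsection{Boundary data}
Let $\HH$ be the set of distinct hyperplanes $\{p_i=0\}$ that meet $\cD$. For $H\in\HH$,
let $p_H$ be one of the $p_i$ defining $H$, and let $b_H$ be the sum of the $b_i$ over
all $i$ such that $p_i$ defines $H$. The $b_H$ are the rows of the matrix $\bar B$ of
\cite{BDG}.

\begin{definition}
The \emph{boundary data} of the system are $\B=(\Delta,\HH,(b_H)_{H\in\HH})$. Another
system \emph{has boundary data $\B$} if it yields $\B$ for some choice of Gale dual
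matrices. It then has the same $k$, but its number of variables is unrestricted.
\end{definition}

The hypotheses of \cite[Theorem~3.8]{BDG} involve only $\B$. For a continuous map
$g\colon\cD\to\R^k$ we set
\[
\Phi_g=g-\sum_{H\in\HH}b_H\log p_H .
\]
The logarithmic Gale map of any system with boundary data $\B$ is of this form, with $g$
smooth on a neighborhood of $\cD$.

\section{Existence of positive solutions from the boundary data}\label{sec:main}

The goal of this section is Theorem~\ref{thm:main}. By a \emph{face} we mean a nonempty
proper face $F$ of $\cD$, and $F^\circ$ is its relative interior. Put
\[
L(F)=\{H\in\HH:F\subset H\},\qquad\beta_F=\sum_{H\in L(F)}b_H,\qquad
V_F=\spn(b_H:H\in L(F)).
\]

\begin{definition}
A face $F$ is \emph{simple} if $|L(F)|=k-\dim F$. It is \emph{balanced} if there are
faces $F=F^1\subsetneq\dots\subsetneq F^m$, $m\ge1$, and numbers $t_j>0$ such that
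$\sum_jt_j\beta_{F^j}=0$.
\end{definition}

If $F$ is balanced, expanding the $\beta_{F^j}$ gives a relation
\begin{equation}\label{eq:relation}
\sum_{H\in L(F)}w_Hb_H=0\qquad\text{with all }w_H>0 .
\end{equation}
The converse holds if $F$ is simple. Indeed, every nonempty subset of $L(F)$ is then
$L(F')$ for a face $F'\supset F$, and the superlevel sets of $w$ give the chain. Our
standing hypothesis in this section is:
\begin{itemize}
\item[(S)] every balanced face is simple.
\end{itemize}
It holds if $C$ is uniform, since then $D$ is uniform and all faces are simple.

Take the barycenter of $\cD$ as the origin and let $v_F$ be the barycenter of $F$. A
\emph{flag} is a chain of faces $F_0\subset\dots\subset F_{k-1}$ with $\dim F_j=j$.

\begin{definition}
Let $\omega\in\R^k$ be a nonzero vector lying in no proper subspace spanned by vectors
$\beta_F$. Define
\[
\delta(\omega)=\sum\sign\det(v_{F_0},\dots,v_{F_{k-1}})\cdot
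\sign\det(\beta_{F_0},\dots,\beta_{F_{k-1}}),
\]
where the sum is over the flags with $\omega\in\cone(\beta_{F_0},\dots,\beta_{F_{k-1}})$.
We set $\sigma=\delta(\omega)+\delta(-\omega)$, and we let $\nu$ be the number of
balanced vertices.
\end{definition}

The sum of the counts for two opposite directions also appears in \cite{B1}, where the
two counts are equal. Here they may differ.

\subsection{The degree when solutions can escape}
The cones spanned by the barycenters of the flags form a complete simplicial fan. So
each $\xi\in\R^k$ is uniquely a sum $\sum_Fs_Fv_F$, with coefficients $s_F\ge0$
supported on a chain. Define the piecewise linear map $\beta(\xi)=\sum_Fs_F\beta_F$. The
next lemma holds for arbitrary vectors $b_H$. Its last assertion is related to the
properness criteria in \cite{DM}.

\begin{lemma}\label{lem:chi}
There is an orientation preserving homeomorphism $\chi\colon\R^k\to\Delta$ which maps
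each cone of the fan into itself, such that $\Phi_g\circ\chi-\beta$ is bounded for every
$g$. If $\Phi_g$ is bounded along a sequence tending to a point of $F^\circ$, then $F$
is balanced.
\end{lemma}

\begin{proof}
On the cone of a flag write $v_j=v_{F_j}$, $s_j=s_{F_j}$, $\rho_j=e^{-s_j}$ and $v_k=0$.
Set
\[
\chi(\xi)=\sum_{j=0}^{k-1}\rho_0\cdots\rho_{j-1}(1-\rho_j)\,v_j
+\rho_0\cdots\rho_{k-1}\,v_k .
\]
The coefficients of $v_j,\dots,v_k$ add up to $\rho_0\cdots\rho_{j-1}$. Hence $\chi$
maps the cone bijectively onto $\conv(v_0,\dots,v_k)\cap\Delta$, and its Jacobian is
triangular with positive diagonal. A face with $s_j=0$ drops out of the formula, so
these maps glue to a homeomorphism.

Suppose that $H$ contains exactly the first $m\ge0$ faces of the flag. Then
$p_H(\chi(\xi))$ is $\rho_0\cdots\rho_{m-1}$ times a convex combination of the positive
numbers $p_H(v_m),\dots,p_H(v_k)$. Thus $-\log p_H\circ\chi=\sum_{F\subset H}s_F+O(1)$,
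and so $\Phi_g\circ\chi=\beta+O(1)$.

For the last assertion we may assume that the sequence stays in the cone of one flag.
Then $F=F_j$, where $j$ is the last index whose coefficient has a nonzero limit. So
$s_0,\dots,s_{j-1}$ are bounded and $s_j\to\infty$. Divide the bounded vector
$\sum_{i\ge j}s_i\beta_{F_i}$ by $s_j$. In the limit, $-\beta_{F_j}$ lies in the closed
cone spanned by the $\beta_{F_i}$ with $i>j$, so $F$ is balanced.
\end{proof}

Let $F$ be a balanced face that is maximal for inclusion, and take $w$ as in
\eqref{eq:relation}. Every relation among the $b_H$, $H\in L(F)$, is a multiple of $w$.
Otherwise we could form a nonzero nonnegative relation with smaller support, and by (S)
a larger face would be balanced. Write $(-\log p_H)_{H\in L(F)}=Rw+r$ with $R\in\R$ and
$r\in w^\perp$. Near any point of $F^\circ$ we then have
\begin{equation}\label{eq:local}
\Phi_g=\Lambda r+h,
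\end{equation}
where $\Lambda\colon w^\perp\to V_F$ is a linear isomorphism and $h$ is as smooth as $g$
up to the boundary. Note that $\dim V_F^\perp=\dim F+1$.

Suppose now that every balanced face is a vertex. For such a vertex $v$, the space $V_v$
is a hyperplane. We say that a unit normal $\eta_v$ of $V_v$ is \emph{admissible} for
$\Phi_g$ if $\Phi_g$ takes no value in $\R_{\le0}\,\eta_v$ near $v$.

\begin{lemma}\label{lem:admissible}
Assume that every balanced face is a vertex. If $g$ is $C^1$ and the zero set of
$\Phi_g$ is compact, then each balanced vertex has an admissible normal.
\end{lemma}

\begin{proof}
Use the $p_H$, $H\in L(v)$, as coordinates at $v$, and let $\pi$ be the orthogonal
projection onto $V_v$. By \eqref{eq:local}, the condition $\Phi_g\in V_v^\perp$ reads
\[
r=-\Lambda^{-1}\pi h(e^{-Rw-r}).
\]
Near $v$ the right-hand side takes values in a fixed closed ball. For large $R$ it is a
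contraction of this ball, because its derivative in $r$ is $O(e^{-R\min_Hw_H})$. So the
points near $v$ at which $\Phi_g\in V_v^\perp$ lie on a single continuous arc,
parametrized by $R$, which tends to $v$. For large $R$ the map $\Phi_g$ has no zero on
this arc. It therefore stays in one open half $\R_{>0}\,\eta_v$ of the line $V_v^\perp$,
and $\eta_v$ is admissible.
\end{proof}

\begin{lemma}\label{lem:formula}
Assume that every balanced face is a vertex. There are signs
$\eps(v,\eta_v)=-\eps(v,-\eta_v)\in\{\pm1\}$, depending only on $\B$, with the following
property. If $\Phi_g$ has a compact zero set and an admissible normal $\eta_v$ at each
balanced vertex, then
\begin{equation}\label{eq:formula}
2\deg\Phi_g=\sigma+\sum_{v\ \mathrm{balanced}}\eps(v,\eta_v).
\end{equation}
\end{lemma}

\begin{proof}
Put $\eta(\xi)=\sum s_v\eta_v$, with the sum over the balanced vertices. At most one of
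its terms is nonzero. We claim that the zeros of $\Phi_g\circ\chi+\tau\eta$, for
$\tau\in[0,1]$, form a bounded set. Those with $\eta(\xi)=0$ come from zeros of
$\Phi_g$. Suppose that there is a sequence of zeros $\xi\to\infty$ with $s_v>0$ for a
balanced vertex $v$. Then $\beta(\xi)\in V_v$ and
$\Phi_g(\chi(\xi))\in\R_{\le0}\,\eta_v$. These two orthogonal vectors have a bounded
difference, so both are bounded. By Lemma~\ref{lem:chi}, the points $\chi(\xi)$ can
accumulate only at balanced vertices. They lie in cones of flags that start at $v$, so
they tend to $v$. This contradicts admissibility and proves the claim.

The positively homogeneous map $\tilde\beta=\beta+\eta$ vanishes only at the origin.
Indeed, if $s_v>0$ for a balanced vertex $v$, then its $\eta_v$-component is positive.
At any other nonzero $\xi$, a zero would make the smallest face in the support of $\xi$
balanced. Since $\Phi_g\circ\chi+\eta-\tilde\beta$ is bounded, (D2) gives
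$\deg\Phi_g=\deg\tilde\beta$.

We compute $2\deg\tilde\beta$ by counting with signs the preimages of $\omega$ and
$-\omega$. We may first move $\omega$ slightly to make it generic for $\tilde\beta$,
since this does not change $\sigma$. A flag starting at a balanced vertex $v$
contributes nothing to $\sigma$, because $\omega\notin V_v$. So the preimages in the
cones of the other flags contribute exactly $\sigma$.

It remains to consider the connected open sets $U_v=\{s_v>0\}$, for $v$ balanced. On
$U_v$ we have
\[
\tilde\beta=s_v(\beta_v+\eta_v)+\sum_{H\in L(v)}t_Hb_H,\qquad
t_H=\sum_{v\subsetneq F\subset H}s_F .
\]
As $v$ is simple, the coefficients $(s_F)_{F\ne v}$ correspond bijectively to the
vectors $t\ge0$ with $\min_Ht_H=0$. Each vector of $V_v$ equals $\sum t_Hb_H$ for
exactly one such $t$, since the relations are the multiples of $w>0$. Hence
$\tilde\beta$ maps $U_v$ homeomorphically onto $V_v+\R_{>0}\,\eta_v$. This half-space
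contains exactly one of $\pm\omega$, so $U_v$ contributes the orientation sign
$\eps(v,\eta_v)$ of the homeomorphism. Replacing $\eta_v$ by $-\eta_v$ composes it with
the reflection in $V_v$, which reverses that sign.
\end{proof}

\subsection{Systems with few solutions}
We call $\Phi_g$ \emph{tame} if $|\Phi_g|$ has a positive lower bound outside some
compact subset of $\Delta$.

\begin{lemma}\label{lem:realize}
If $\Phi_g$ is tame for a continuous $g$, then some nondegenerate system with boundary
data $\B$ has exactly $|\deg\Phi_g|$ positive solutions.
\end{lemma}

\begin{proof}
Let $m=\deg\Phi_g$. We can change $g$ on a compact subset of $\Delta$ so that $\Phi_g$
has exactly $|m|$ zeros and is smooth and nondegenerate near each. For $k=1$ this is
clear. For $k\ge2$, take a smooth map on a slightly shrunken copy of $\cD$ with exactly
$|m|$ zeros, all interior, nondegenerate and of the sign of $m$. On a thin shell, join
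it to $\Phi_g$ without creating zeros. This is possible by Hopf's theorem that maps
$S^{k-1}\to\R^k\setminus\{0\}$ of equal degree are homotopic \cite[Chapter~5]{Hirsch}.
A uniformly small change away from the zeros then makes $g$ smooth on $\cD$. By
tameness, $\Phi_{g'}$ has exactly $|m|$ zeros, all nondegenerate, for every $g'$ close
enough to $g$ in $C^1(\cD)$.

The functions $\log q$, with $q$ affine and positive on $\cD$, span a dense subspace of
$C^1(\cD)$. Indeed, for any affine $\ell$ the closure of their span contains
$\log(1+\tau\ell)$ for small $\tau$. It then contains the Taylor coefficients in $\tau$,
hence all powers $\ell^j$, hence all polynomials. So we can choose $g'$ with
\[
\Phi_{g'}=\Phi-\sum_jb'_j\log q_j,
\]
where the sum is finite, $b'_j\in\R^k$, and the $q_j$ are affine and positive on $\cD$.

Append to $D$ the rows of coefficients of the $q_j$ and of the constant function $1$.
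Append to $B$ the rows $b'_j$ and $-\sum_jb'_j$. The new matrices have full rank, and
the rows of the new $B$ add up to zero. They are thus Gale dual to matrices $C'$ and
$A'$, where the first row of $A'$ consists of ones. The columns of $A'$ are distinct,
since otherwise $\ker(A)$ would contain a nonzero vector with at most two nonzero
entries. The resulting system has boundary data $\B$ and logarithmic Gale map
$\Phi_{g'}$.
\end{proof}

\begin{lemma}\label{lem:absorb}
If some balanced face has positive dimension, then there is a continuous $g$ such that
$\Phi_g$ is tame and has degree $0$.
\end{lemma}

\begin{proof}
Let $F$ be any balanced face. The map $h_F=\Phi+\sum_{H\in L(F)}b_H\log p_H$ extends
smoothly across $F^\circ$. By (S) and \eqref{eq:relation} we have $\dim V_F<k-\dim F$,
so $h_F(F^\circ)+V_F$ has measure zero. After adding a constant to $\Phi$, we may assume
that none of these sets contains $0$. Then $\Phi$ is tame by Lemma~\ref{lem:chi}.

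Now let $F$ be a balanced face of the largest dimension $l\ge1$, and fix
$y_0\in F^\circ$. In \eqref{eq:local} write $h(y_0)=c+\eta$, with $c\in V_F$ and
$0\neq\eta\in V_F^\perp$. Near $y_0$ we have $\langle\Phi,\eta\rangle>|\eta|^2/2$.
Keeping this inequality, we modify $h$ continuously so that it equals $c+\eta$ on a
small open neighborhood $N$ of $y_0$ in $\cD$. This affects neither the zeros nor
tameness.

Complete the $p_H$, $H\in L(F)$, to a system of affine coordinates centered at $y_0$ by
$y'\in\R^l$. On $N$, the $V_F$-component of $\Phi$ is $\Lambda r+c$. It vanishes exactly
on $Z=\{r=-\Lambda^{-1}c\}$. The coordinates $(e^{-R},y')$ identify $\overline Z$ with a
closed half-space of dimension $l+1$, whose boundary lies in $F$ near $y_0$. Let
$E\subset N$ be a small closed half-ball of $\overline Z$ centered at $y_0$.

Since $\partial E$ is a sphere of dimension $l\ge1$, for every integer $m$ there is a
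continuous map $\psi\colon E\to V_F^\perp$ of degree $m$ that equals $\eta$ on the
curved part of $\partial E$ and has no zero on the flat part. By Tietze's theorem there
is a continuous map $u\colon\cD\to V_F^\perp$, supported in $N$, that equals $\psi-\eta$
on $E$ and vanishes on the rest of $\overline Z\cap\cD$. The zeros of $\Phi+u$ in $N$
are those of $\psi$. So (D3) gives $\deg(\Phi+u)=\deg\Phi\pm m$, and we choose $m$ to
make this zero.

Finally, suppose that $\Phi+u\to0$ along a sequence tending to
$y\in N\cap\partial\Delta$. Then $r\to-\Lambda^{-1}c$, so $y$ is a boundary point of the
half-space $\overline Z$. But there the $V_F^\perp$-component $\eta+u(y)$ is nonzero.
Hence $\Phi+u$ is tame.
\end{proof}

\subsection{The criterion}
We can now state and prove our main result.

\begin{thm}\label{thm:main}
Let $\B$ be the boundary data of the system \eqref{eq:system}. Assume that every
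balanced face is simple, as is the case when $C$ is uniform. The following are
equivalent.
\begin{enumerate}
\item[(a)] Every system with boundary data $\B$ has a positive solution.
\item[(b)] Every balanced face is a vertex, and $|\sigma|>\nu$.
\end{enumerate}
In particular, {\rm(b)} implies $n_\A(C)>0$. Moreover, under {\rm(b)} the least number
of positive solutions of a nondegenerate system with boundary data $\B$ is exactly
\[
\frac{|\sigma|-\nu}{2}.
\]
\end{thm}

\begin{proof}
If some balanced face has positive dimension, then (a) fails by
Lemmas~\ref{lem:absorb} and~\ref{lem:realize}. So assume that every balanced face is a
vertex.

Let $\Phi$ be the logarithmic Gale map of a system with boundary data $\B$. If its zero
set is not compact, then the system has infinitely many solutions. Otherwise
Lemmas~\ref{lem:admissible} and~\ref{lem:formula} give $2|\deg\Phi|\ge|\sigma|-\nu$. By
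(D1), this proves that (b) implies (a), and it proves the lower bound.

Conversely, pick an arbitrary unit normal $\eta_v$ at each balanced vertex. By
\eqref{eq:local}, the function $\langle\Phi_g,\eta_v\rangle$ extends continuously to
$v$, and we can choose $g$ so that it is positive at each balanced $v$. Then every
$\eta_v$ is admissible, and $\Phi_g$ is tame by Lemma~\ref{lem:chi}. Thus all $2^\nu$
choices of signs in \eqref{eq:formula} occur for tame maps. In particular, $\sigma$ does
not depend on $\omega$ and has the parity of $\nu$. So for a suitable choice we get
$2|\deg\Phi_g|=\max(0,|\sigma|-\nu)$. Lemma~\ref{lem:realize} now shows that (a) fails
if $|\sigma|\le\nu$, and that the lower bound is attained if $|\sigma|>\nu$.
\end{proof}

In our notation, the hypotheses of \cite[Theorem~3.8]{BDG} include the following two.
\begin{enumerate}
\item For each face $F$ there is a $j$ such that the $j$-th coordinates of the $b_H$,
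$H\in L(F)$, are not all zero, and are all nonnegative or all nonpositive.
\item For all $H$ and $j$ we have $(b_H)_j\,\partial_jp_H\ge0$, and $(b_H)_j=0$ implies
$\partial_jp_H=0$.
\end{enumerate}

\begin{cor}\label{cor:old}
If {\rm(1)} or {\rm(H)} holds, then no face is balanced and $\sigma=\pm2\deg f$. In this
case $\deg f\ne0$ is necessary and sufficient for {\rm(a)}. If {\rm(1)} and {\rm(2)}
hold, then $\sigma=2(-1)^k$.
\end{cor}

\begin{proof}
Condition (1) excludes any relation \eqref{eq:relation}. Such a relation also gives a
nonnegative vector in the row space of $A$ that vanishes exactly on
$G=\{i:p_i|_F\not\equiv0\}$. So $G$ indexes a proper face of $\conv(\A)$, and
$\sum_{i\in G}p_i(y)C_i=0$ for $y\in F^\circ$, which contradicts (H). The first two
assertions now follow from \eqref{eq:formula}, Lemma~\ref{lem:gale} and
Theorem~\ref{thm:main}.

Assume (1) and (2), and move each $b_H$ linearly to $\nabla p_H$. Before the end of this
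path the signs of the coordinates do not change, so (1) persists. At the end no face is
balanced either, since the inward normals at a face have no positive relation. Hence
$\deg\beta$ is constant along the path. The final map $-\sum_H\nabla p_H\log p_H$ is
proper and has a negative definite Jacobian, so its degree is $(-1)^k$.
\end{proof}

\begin{remark}
Let $C$ be uniform. The balanced faces then correspond to the proper faces $G$ of
$\conv(\A)$ whose columns $C_i$ satisfy a strictly positive relation. The balanced
vertices correspond to those $G$ that contain exactly $d+1$ points of $\A$. Grouping the
flags by their vertex gives
\[
\delta(\omega)=(-1)^k\sum_{v:\ \omega\in\cone(b_H:\,H\in L(v))}
\sign\det(b_H)_{H\in L(v)}\cdot\sign\det(\nabla p_H)_{H\in L(v)} .
\]
Up to sign, this is the sum in \cite[Theorem~B]{B1}. We may take
$\omega=b_{i_1}+\eps b_{i_2}+\dots+\eps^{k-1}b_{i_k}$, for independent rows of $B$ and
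small $\eps>0$. So (b) depends only on the signs of the maximal minors of $A$ and $C$.
\end{remark}

\begin{example}\label{ex:pentagon}
For positive $\kappa_1,\dots,\kappa_5$ consider
\begin{align*}
-2\kappa_1x_2+\kappa_2-\kappa_3x_1+\kappa_5x_1^2x_2&=0,\\
-\kappa_1x_2+\kappa_3x_1-\kappa_4x_1^2+2\kappa_5x_1^2x_2&=0 .
\end{align*}
The matrix $C$ is uniform, and any three cyclically consecutive columns satisfy a
positive relation. So $\Delta$ is a pentagon with edges $1,\dots,5$ in this order. We
can take
\[
b_1=(1,0),\quad b_2=(-1,1),\quad b_3=(0,-2),\quad b_4=(1,1),\quad b_5=(-1,0).
\]
The only balanced face is the vertex on edges $5$ and $1$, so both (1) and (H) fail. In
fact, if $\kappa_2\kappa_4=\kappa_3^2$ the system has a solution with $x_1>0$ and
$x_2=0$. From $b_1$ to $b_5$ the vectors turn monotonically through the angle $3\pi$,
whence $|\sigma|=3>1=\nu$. There is therefore a positive solution for every $\kappa$.
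\end{example}

\section{Sign conditions beyond the degree}\label{sec:beyond}

In this section $A$ and $C$ are uniform. The \emph{sign class} of $(A,C)$ is the set of
systems \eqref{eq:system} whose exponent and coefficient matrices have the same sizes
and the same signs of maximal minors as $A$ and $C$. The degree is constant on a sign
class \cite[Theorem~3.5]{B1}. We ask whether a class of degree zero must contain a
system without positive solutions.

\subsection{The case $d\le2$}

\begin{thm}\label{thm:plane}
Let $d\le2$ and let $A$ and $C$ be uniform. The following are equivalent:
{\rm(i)} $\deg f\neq0$; {\rm(ii)} every system in the sign class has a positive
solution; {\rm(iii)} $n_\A(C\diag(\kappa))>0$ for all $\kappa\in\R^n_{>0}$.
\end{thm}

\begin{proof}
We only need to show that (iii) fails if $\deg f=0$. For $d=1$ this was explained in the
Introduction. For $d=2$, the degree is the winding number of the closed polygonal line
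through the columns $C_i$ at the successive vertices of $\conv(\A)$
\cite[Corollary~3.6]{B1}. As it is zero, these columns have arguments $\theta_i\in\R$
such that cyclically consecutive ones differ by less than $\pi$.

Take a vertex with the largest argument $\theta$. Its two neighbors have arguments in
$(\theta-\pi,\theta]$. So the three columns lie in an open half-plane, and the arguments
of the neighbors differ by less than $\pi$. Cut off this triangle and repeat. We obtain
a triangulation of the polygon by diagonals, which is therefore induced by some heights
$h_i$. By \cite[Theorem~2.2]{B1}, for $\kappa_i=\tau^{h_i}$ and small $\tau>0$ the
positive solutions are in bijection with the triangles whose columns positively span
$\R^2$. There are no such triangles.
\end{proof}

For $d\ge3$ we proceed in two steps. We find systems with $k=2$ whose solutions always
split into two blocks of opposite nonzero degrees. We then replace one monomial by a
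cluster of nearby monomials, so that the signs of the minors almost determine the
matrices, up to linear transformations and positive scalings of the columns.

\subsection{Making a configuration almost rigid}
The next lemma is a variant of a rigidity theorem of Goaoc and Padrol \cite{GP}. Its
ingredients are von Staudt's constructions and the scattering technique used for
Mn\"ev's universality theorem (see \cite[\S4.3]{Mat}). We give a proof because we need
all the added vectors to lie near one prescribed vector.

\begin{lemma}\label{lem:rigid}
Let $r\ge3$, let $v_1,\dots,v_n\in\R^r$ be nonzero, put $v_i=v_1$ for $i>n$, and let
$\eps>0$. For all large $n'$ there is a uniform configuration $w_1,\dots,w_{n'}$ with
$|w_i-v_i|<\eps$ and with the following property. If the maximal minors of
$w'_1,\dots,w'_{n'}$ have the same signs as those of $w_1,\dots,w_{n'}$, then there are
$T\in GL_r(\R)$ and $\lambda_i>0$ such that $|\lambda_iTw'_i-v_i|<\eps$ for all $i$.
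\end{lemma}

\begin{proof}
A \emph{construction} is a finite list of nonzero vectors, some of which are marked as
dependent. A dependent vector comes with $r-1$ hyperplanes, each spanned by $r-1$
earlier vectors, whose intersection is its line. A \emph{copy} is a list of the same
length in which every nonzero maximal minor keeps its sign and every dependent vector
lies on the corresponding hyperplanes.

Choose a basis $u_1,\dots,u_r$ in the open $\eps$-ball about $v_1$, and a basis
$e_1,\dots,e_r$ in the interior of $\cone(u_1,\dots,u_r)$. Start from the unmarked
vectors $v_1,\dots,v_n$, the $u_j$, the $e_j$ and $e=\sum_je_j$. Use the basis $(e_j)$
for coordinates, and denote spans by brackets. We claim that any nonzero $x\in\N^r$ can
be reached by appending dependent vectors of $\N^r$.

Any span of earlier vectors is an intersection of hyperplanes spanned by earlier
vectors, so we may intersect such spans. Multiples of $e_i$ are trivial, and
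$[e_i+e_j]=[e_i,e_j]\cap[e,\ e_l\ (l\ne i,j)]$. Now use induction on the sum of the
coordinates. If $x_i$, $x_j$ and a third coordinate are nonzero, then
$[x]=[x-e_i,e_i]\cap[x-e_j,e_j]$. If only $x_i$ and $x_j$ are nonzero and $l\neq i,j$,
then
\[
[x+e_l]=[x-e_i,e_i+e_l]\cap[x-e_j,e_j+e_l],\qquad[x]=[x+e_l,e_l]\cap[e_i,e_j].
\]
This proves the claim. By a linear map and positive scalings we can normalize any copy
so that $e_1,\dots,e_r,e$ are unchanged. Then, by induction, all dependent vectors are
unchanged up to positive scalings.

Let $v$ be one of the $v_i$ or $u_j$. Let $O$ be the open convex cone over the
$\eps$-ball about $v_i$, or about $v_1$ if $v=u_j$. Take a unit vector $x\notin O$.
Since $r\ge3$, the open orthant is not contained in $[v,x]$. So some linear form is
positive at $v$, negative at $x$, and zero somewhere in the open orthant. These
conditions are open, so the form can be taken rational, and its kernel is then spanned
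by vectors of $\N^r$. By compactness, finitely many such forms serve all $x$. Append
bases of their kernels, for every $v$. In each normalized copy, the vector corresponding
to $v$ now lies in $O$.

Next, replace the last dependent vector $x$ by $2^{r-1}$ unmarked vectors very close to
it, one in each open chamber of its $r-1$ hyperplanes. In a copy of the new
construction, these vectors still realize all sign patterns with respect to the
hyperplanes. So some convex combination $x'$ of them lies on all the hyperplanes. A
nonzero minor involving $x$ keeps its sign when $x$ is replaced by any of the new
vectors, so it has the right sign at $x'$. Thus every copy of the new construction
yields a copy of the old one. Repeat until no dependent vector is left.

All vectors other than $v_1,\dots,v_n$ and the $u_j$ now lie in the interior of
$\cone(u_1,\dots,u_r)$, and this persists in every copy. Add further such vectors to
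reach $n'$, and perturb the list slightly to make it uniform. Rescale the vectors after
the $n$-th so that they lie in the $\eps$-ball about $v_1$. Every configuration with the
signs of this list is a copy, and the lemma follows.
\end{proof}

\subsection{Planar models}

\begin{definition}\label{def:model}
Consider affine functions $p_1=t$, $p_2=1-t$, $p_3,\dots,p_n$ of $y=(t,s)$, any three of
them linearly independent. Consider also vectors $b_i=(b_{i1},b_{i2})$ with
$b_{i2}\ne0$, any two of them linearly independent. They form a \emph{model of order}
$m\ge1$ if the following hold for some integer $M\ge1$.
\begin{itemize}
\item[(M1)] The polygon $\Delta=\{p_1,\dots,p_n>0\}$ is bounded, and $p_3,\dots,p_n$ are
positive on $[0,1]\times[\frac13,\frac23]$.
\item[(M2)] Go from the left edge $t=0$ to the right edge $t=1$, along either the upper
or the lower boundary. At each vertex, the vector $b_i$ of the current edge turns
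counterclockwise by an angle in $(0,\pi)$. Both routes give the same total angle
$\Theta$, and $\Theta>(M+2m-1)\pi$.
\item[(M3)] For each $c\in\R$ and each nonzero $\lambda\in\R^n_{\ge0}$ with
$\sum\lambda_ib_i=0$, there is an interval $J\subset[\frac13,\frac23]$ of positive
length with the following property. If $s\in J$, if $(c',\mu)$ is close enough to
$(c,(\lambda_ib_{i2})_i)$, and if $\mu_ib_{i2}>0$ for all $i$, then
$c'-\sum\mu_i\log p_i(t,s)$ has at most $M$ zeros $t\in(0,1)$.
\end{itemize}
\end{definition}

The idea is that the Gale map winds more along the upper boundary than it can along a
horizontal chord.

\begin{prop}\label{prop:transfer}
Suppose that there is a model of order $m$ with $n$ functions. Then there is a uniform
sign class in $d=n-3$ variables such that the positive solutions of each of its systems
split into two blocks of degrees $m'$ and $-m'$, for some $m'\ge m$.
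\end{prop}

\begin{proof}
Since $\Theta>2\pi$, we have $n\ge6$ and the $b_i$ positively span $\R^2$. After
rescaling them we may assume that $\sum b_i=0$. They are then the rows of a Gale dual of
a matrix with columns $\alpha_i\in\R^{d+1}$ of first coordinate $1$. Let
$\gamma_i\in\R^d$ be the columns of a matrix whose kernel is spanned by the vectors
$p(y)$. Both matrices are uniform. Apply Lemma~\ref{lem:rigid} to both, with the same
small $\eps$ and the same $n'$. Rescaling the first configuration to have first
coordinates $1$, we get a uniform sign class for each $\eps$.

Take a sequence $\eps\to0$ and one system $(A',C')$ in each of these classes. It is
enough to prove the conclusion along a subsequence. All limits below refer to this
sequence.

\smallskip
\emph{Step 1: collapsing the cluster.} Let $K=\{1,n+1,\dots,n'\}$. After multiplying
$C'$ by an invertible matrix, we have
\[
C'_i=\kappa_i\gamma'_i,\qquad\lambda_iT(1,a'_i)=\alpha'_i,\qquad\kappa_i,\lambda_i>0.
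\]
Here $\gamma'_i$ and $\alpha'_i$ are $\eps$-close to $\gamma_i$ and $\alpha_i$ for
$2\le i\le n$, and to $\gamma_1$ and $\alpha_1$ for $i\in K$. With $x=e^u$, put
\[
Z(u)=\sum_{j\in K}\kappa_je^{\langle a'_j,u\rangle},\qquad
z_i=\kappa_ie^{\langle a'_i,u\rangle}\quad(2\le i\le n).
\]
All the $a'_j$, $j\in K$, lie strictly on one side of the hyperplane through
$a'_2,\dots,a'_{d+1}$. So $Z/z_2$ takes every positive value on the line
$z_2=\dots=z_{d+1}$. After translating $u$ and scaling $f$, we may thus assume that
$Z(0)=\kappa_2=\dots=\kappa_{n-2}=1$. Then $Z(u)=e^{\langle a(u),u\rangle}$, where
\[
a(u)=\int_0^1(\nabla\log Z)(\theta u)\,d\theta\ \in\ \conv(a'_j:j\in K).
\]
The terms of $f$ indexed by $K$ add up to $Z(u)\gamma(u)$, where
$\gamma(u)\in\conv(\gamma'_j:j\in K)$ is continuous in $u$. For $\tau\in[0,1]$ set
$a^\tau(u)=(1-\tau)a(u)+\tau a'_1$, $z_1=e^{\langle a^\tau(u),u\rangle}$ and
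\[
f_\tau(u)=z_1\big((1-\tau)\gamma(u)+\tau\gamma_1\big)
+\sum_{i=2}^nz_i\big((1-\tau)\gamma'_i+\tau\gamma_i\big).
\]
Then $f_0$ is the given system, and $f_1$ is a system with $n$ monomials.

For small $\eps$, the zero set $X\subset\R^d\times[0,1]$ of this homotopy is compact.
Otherwise take zeros with $|u|\to\infty$, $u/|u|\to w$ and $a^\tau(u)\to a$. The points
$a,a'_2,\dots,a'_n$ are in general position, so at most $d$ of them maximize
$\langle\cdot,w\rangle$. The other terms become negligible. We get a linear relation
among at most $d$ vectors close to distinct $\gamma_i$, which is impossible.

\smallskip
\emph{Step 2: passing to the limit.} On $X$, the vector $z/|z|$ is within $o(1)$ of the
nonnegative part of $\ker(\gamma_1,\dots,\gamma_n)$, which is the cone over $p(\cD)$.
Put $\bar z=z/(z_1+z_2)$, and let $y$ be the image of $\bar z$ under a fixed affine left
inverse of $p$. Then $y\colon X\to\R^2$ is continuous. Uniformly on $X$, we have
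$\bar z=p(y)+o(1)$, and $y$ is within $o(1)$ of $\cD$.

For any $(u,\tau)$ there is $\tilde\lambda_1>0$ such that
$\tilde\alpha_1=\tilde\lambda_1T(1,a^\tau(u))$ is a convex combination of the
$\alpha'_j$, $j\in K$. Put $\tilde\lambda_i=\lambda_i$ for $2\le i\le n$. Let
$(\tilde b_i)$ be the Gale dual of $(\tilde\alpha_1,\alpha'_2,\dots,\alpha'_n)$ whose
last two rows are $b_{n-1}$ and $b_n$. Then $\tilde b_i\to b_i$ uniformly. The rows
$\tilde\lambda_i\tilde b_i$ are Gale dual to the exponents
$a^\tau(u),a'_2,\dots,a'_n$, so
\begin{equation}\label{eq:limit}
\sum_{i=1}^n\tilde\lambda_i\tilde b_i=0,\qquad
\sum_{i=1}^n\tilde\lambda_i\tilde b_i\log\bar z_i=c,\qquad\text{where }
c=\sum_{i=n-1}^n\lambda_ib_i\log\kappa_i .
\end{equation}
Rescale $T$ so that $(\lambda_2,\dots,\lambda_n,c)$ is a unit vector, and pass to a
subsequence on which it converges. By the first equation, $\tilde\lambda_1$ also
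converges uniformly. The limit $(\lambda^*,c^*)$ is nonzero and satisfies
$\sum\lambda_i^*b_i=0$. Put
\[
I=\{i:\lambda_i^*>0\},\qquad\Psi=c^*-\sum_{i\in I}\lambda^*_ib_i\log p_i .
\]

Let $Y\subset\cD$ be the set of accumulation points of the sets $y(X)$ as $\eps\to0$.
Take $y\in Y$ and put $L=\{i:p_i(y)=0\}$. The vectors $b_i$, $i\in L$, are independent.
So \eqref{eq:limit} shows that the positive numbers $-\tilde\lambda_i\log\bar z_i$,
$i\in L$, stay bounded along a sequence tending to $y$. Therefore
\begin{equation}\label{eq:Y}
L\cap I=\emptyset\qquad\text{and}\qquad-\Psi(y)\in\cone(b_i:i\in L).
\end{equation}

\smallskip
\emph{Step 3: cutting along a chord.} Suppose that $\Gamma$ is a closed segment which
joins interior points of two different edges and misses $Y$. For small $\eps$, the line
through $\Gamma$ misses $y(X)$, so it splits $X$ into two compact sets. By (D2) and
Lemma~\ref{lem:gale}, the solutions of the given system split into two blocks. Up to a
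common sign, their degrees are those of the logarithmic Gale map of $f_1$,
\[
\Phi=c-\sum_{i=1}^n\tilde\lambda_i\tilde b_i\log p_i\qquad(\text{with }\tau=1),
\]
on the two parts of $\Delta\setminus\Gamma$.

Near a boundary point, $\Phi$ is a bounded term plus a large positive combination of the
vectors $\tilde b_i$ of the edges through that point. So the two degrees are
$\pm(\Theta'-\vartheta)/2\pi$. Here $\vartheta$ is the variation of $\arg\Phi$ along
$\Gamma$, and $\Theta'$ is the signed angle through which the $\tilde b_i$ turn along
either boundary arc between the ends of $\Gamma$. By (M2), $\Theta'$ is the same for
both arcs, so the two degrees are opposite. It remains to choose $\Gamma$ so that they
have absolute value at least $m$.

\smallskip
\emph{Step 4: the case $\lambda^*\ne0$.} Here $|I|\ge3$. We first show that $Y$ is
finite. By \eqref{eq:Y}, a point of $Y$ in the interior of an edge $p_j=0$ has
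$j\notin I$ and $\det(b_j,\Psi)=0$. The lines $p_i=0$, $i\in I$, meet the line $p_j=0$
at distinct points. So the derivative of $\det(b_j,\Psi)$ along that line is a nonzero
rational function, and there are finitely many such points of $Y$.

The points of $Y$ in $\Delta$ are zeros of $\Psi$. Suppose that there are infinitely
many. Since $|\Psi|\to\infty$ near the lines $p_i=0$, $i\in I$, they accumulate at a
point where $\Psi$ is analytic. So $\Psi$ vanishes on an analytic arc. The Jacobian
determinant of $\Psi$ is rational, and it is nonzero because it has a nonzero double
residue where two of these lines cross. Hence a piece of the arc lies on an irreducible
complex projective curve, on which $\sum_{i\in I}\lambda_i^*b_i\,dp_i/p_i$ vanishes
identically. This curve is not one of the lines $p_i=0$, $i\in I$, but it meets them.
Since $\sum\lambda_i^*b_i=0$, the line at infinity contributes no further pole. So the
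residue on a branch through an intersection point is a positive combination of one or
two of the $b_i$. It is nonzero, which is a contradiction.

Thus $Y$ is finite. Apply (M3) to $\lambda^*$ and the second coordinate of $c^*$, and
take for $\Gamma$ a horizontal chord at a height $s\in J$ that misses $Y$. For small
$\eps$, the second coordinate of $\Phi$ has at most $M$ zeros on $\Gamma$, so
$|\vartheta|\le(M+1)\pi$. Since $\Theta'\to\Theta$, the integer
$(\Theta'-\vartheta)/2\pi$ exceeds $m-1$.

\smallskip
\emph{Step 5: the case $\lambda^*=0$.} Now $\omega=-c^*$ is nonzero. By \eqref{eq:Y},
$Y$ consists of vertices and of points on an edge with $b_i\in\R_{>0}\,\omega$. There is
at most one such edge. Let $\Gamma$ join the left and right edges, except that if one of
them is this edge we use its neighbor on the upper boundary instead. Then $\Gamma$
misses $Y$.

On each half of $\Gamma$ we have $\Phi=-\omega+\rho\,\tilde b_i+o(1)$, where $\rho\ge0$
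and $i$ is the edge at that end. So for small $\eps$, the map $\Phi$ never points in the
direction $\omega$ along $\Gamma$. On the other hand, $\Theta>2m\pi$. So along the upper
arc between the ends of $\Gamma$, the $\tilde b_i$ turn past $\omega$ at least $m$
times, always counterclockwise. The degree is therefore at least $m$ in absolute value.
\end{proof}

\begin{lemma}\label{lem:hexagon}
For every $n\ge6$ there is a model of order $1$ with $n$ functions.
\end{lemma}

\begin{proof}
Take the following functions and vectors:
\[
\begin{array}{c|cccccc}
i&1&2&3&4&5&6\\ \hline
p_i&t&1-t&1-s+\frac t{10}&1-s+\frac{1-t}{10}&s+\frac t{10}&s+\frac{1-t}{10}\\[2pt]
b_i&(1,-1)&(1,1)&(-1,2)&(-1,-2)&(-1,3)&(-1,-3)
\end{array}
\]
For $i>6$ take a generic $p_i$ close to the constant $1$, and $b_i=(-1,b_{i2})$ with
$b_{i2}\in(0,1)$ generic. The independence conditions and (M1) are readily checked. The
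polygon is a hexagon with upper route $1,3,4,2$ and lower route $1,5,6,2$. Along both,
consecutive vectors have positive determinant and the total angle is $5\pi/2$. So (M2)
holds with $M=m=1$.

If $\lambda\ge0$ is nonzero and $\sum\lambda_ib_i=0$, then
$\sum_{i\ge3}\lambda_i=\lambda_1+\lambda_2>0$. On the rectangle of (M1) we have
$|\partial_t\log p_i|\le3/10$ for $i\ge3$. For $\mu_1<0<\mu_2$ it follows that
\[
\partial_t\Big(-\sum_i\mu_i\log p_i\Big)\ge|\mu_1|+|\mu_2|-\frac3{10}\sum_{i\ge3}|\mu_i| .
\]
At $\mu_i=\lambda_ib_{i2}$ the right-hand side is at least
$(\lambda_1+\lambda_2)/10>0$, and it stays positive nearby. This gives (M3) with $M=1$.
\end{proof}

\begin{lemma}\label{lem:many}
There are models of every order.
\end{lemma}

\begin{proof}
Let $q\ge1$ and $N=\binom{q+2}2$. Choose affine functions $\ell_i(t)=u_i+v_it$, for
$i=1,\dots,N$, each of which is the strict minimum of the family on some subinterval of
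$[0,1]$. After a generic perturbation, no nonzero polynomial of degree at most $q$
vanishes at all the points $(u_i,v_i)$. For small $\theta>0$, the functions
\[
t,\qquad 1-t,\qquad 1-s+\theta\ell_i(t),\qquad s+\theta\ell_i(t)
\]
satisfy (M1) and the independence condition. They give $N$ upper and $N$ lower edges.
Choose generic vectors that turn by about $2\pi/3$ at each vertex, along both routes.
Then $\Theta$ grows quadratically with $q$, so it is enough to prove (M3) with $M=q+2$.

Let $W_\theta$ be the span of $1$ and the logarithms of our $2N+2$ functions. For
$a+b\le q$, choose weights on the points $(u_i,v_i)$ that extract the coefficient of
$u^av^b$ from any polynomial of degree at most $q$. Apply them to the functions
$\log(s+\theta\ell_i)$ and divide by $\theta^{a+b}$. By Taylor expansion, as
$\theta\to0$ the result tends to a nonzero multiple of $t^bs^{-a-b}$, or to $\log s$ if
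$a=b=0$. The convergence is uniform for $s\in[\frac13,\frac23]$ and complex $|t|\le3$.
Do the same with $1-s$ in place of $s$. Together with $1$, $\log t$ and $\log(1-t)$, we
obtain a basis of $W_\theta$ whose limits are linearly independent. Denote by
$\varphi_{\xi,\theta}$ the function with coordinate vector $\xi$ in this basis.

Fix a unit vector $\xi_0$ and put $\varphi_0=\varphi_{\xi_0,0}\not\equiv0$. We claim
that there is $s_0\in(\frac13,\frac23)$ such that $\varphi_{\xi,\theta}(\cdot,s)$ has at
most $q+2$ zeros in $(0,1)$ for all $(\xi,\theta,s)$ near $(\xi_0,0,s_0)$. The function
$t(1-t)\partial_t\varphi_0$ is a polynomial of degree at most $q+1$ in $t$. If it is
nonzero for some $s_0$, the claim follows from the theorems of Hurwitz and Rolle.

Otherwise $\varphi_0$ depends only on $s$, and we choose $s_0$ with
$|\varphi_0(s_0)|=3\rho>0$. Nearby, we have
$\varphi_{\xi,\theta}=\mu\log t+\mu'\log(1-t)+h$, where $|h|\ge2\rho$ and $\mu$, $\mu'$
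and $\partial_th$ are as small as we wish. At a zero $t\le\frac12$ we get
$|\mu|/t\ge|\mu\log t|\ge\rho$, so the function is strictly monotone on $(0,t]$. Hence
there is at most one zero in $(0,\frac12]$, and likewise in $[\frac12,1)$. This proves
the claim.

Finitely many of the neighborhoods so obtained cover the unit sphere. So for one small
$\theta$, every nonzero element of $W_\theta$ has a neighborhood and an interval $J$ on
which the bound $q+2$ holds. The function $c-\sum\lambda_ib_{i2}\log p_i$ in (M3) is
such an element.
\end{proof}

\subsection{The case $d\ge3$}

\begin{thm}\label{thm:beyond}
For every $d\ge3$ there are uniform matrices $A$ and $C$ with $\deg f=0$ such that every
system in their sign class has at least two positive solutions. Moreover, for every $m$
there is such a class, for some $d$, in which every nondegenerate system has at least
$2m$ positive solutions.
\end{thm}

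\begin{proof}
Apply Proposition~\ref{prop:transfer} to the models of Lemma~\ref{lem:hexagon}, with
$n=d+3$, and to those of Lemma~\ref{lem:many}. Both assertions then follow from (D1).
\end{proof}

We have not estimated the number of monomials in these classes. If only positive
scalings of the columns of $C$ are allowed, six monomials are enough.

\begin{example}
For $\kappa\in\R^6_{>0}$, let $z_i$ be $\kappa_i$ times the $i$-th monomial of the list
\[
x_2x_3^3,\quad x_2^{-1}x_3^{-3},\quad x_1x_2,\quad x_1x_2^{-1},\quad
x_1^{-1}x_3^2,\quad x_1^{-1}x_3^{-2},
\]
and consider the system
\[
10(z_3+z_6)=10(z_4+z_5)=11(z_1+z_2),\qquad10(z_3-z_4)=z_1-z_2 .
\]
Its Gale dual data are the functions $p_i/\kappa_i$ and the vectors
$2b_1,2b_2,b_3,\dots,b_6$ from Lemma~\ref{lem:hexagon}. Steps 3 and 4 above apply
directly, with $\Psi=\Phi$ and with $Y$ the zero set of $\Phi$. So the system has degree
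zero and at least two positive solutions for every $\kappa$. Thus the implication from
(iii) to (i) in Theorem~\ref{thm:plane} fails already for $d=3$ and $n=6$.
\end{example}

\end{document}
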